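\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\two}{\mathbf{2}}

\title{The growth of generalized nil-Coxeter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khare classified the finite-dimensional generalized nil-Coxeter algebras.
Bhattacharya and Khare extended this to the nil-Hecke algebras, in which braid
words of length at least $k$ also vanish. We determine the growth type, and so
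the Gelfand--Kirillov dimension, of all these algebras, for every Coxeter graph
and every $k\geqslant3$. The two earlier classifications become the case of
dimension zero. If the graph is connected and some generator has nonzero square,
then the algebra is finite-dimensional, or lies in one of four families of linear
growth, or contains a free algebra. If all squares vanish and $k\geqslant4$, then
only the finite and affine graphs escape exponential growth, and killing a braid
word lowers the dimension of an affine algebra to one. The proofs use rigid
words, alcove geometry, and the move-to-front rule.
\end{abstract}

\section{Introduction and main results}

This paper measures the size of a class of graded algebras attached to Coxeter
graphs. It is known which of them are finite-dimensional, and we ask how fast
the others grow. Throughout, $\F$ is an arbitrary field.

We first fix notation. Let $\Gamma$ be a Coxeter graph on a finite set $I$.
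Thus distinct $s,t\in I$ carry a label $2\leqslant m_{st}\leqslant\infty$, and are
adjacent when $m_{st}\geqslant3$. If $m_{st}<\infty$, the two alternating words in
$s,t$ of length $m_{st}$ are called \emph{braid words}. Equating them defines the
Artin monoid $\B$. We write $W$ for the Coxeter group, and $W_J$ for its subgroup
generated by $J\subset I$.

\begin{defn}[\cite{Kh1,Kh2,BK}]
Let $\dd=(d_s)_{s\in I}$ be integers with $d_s\geqslant2$, and let
$3\leqslant k\leqslant\infty$. The \emph{forbidden words} are the powers $s^{d_s}$
and the braid words of length at least $k$. The \emph{nil-Hecke algebra}
$NH_k(\Gamma,\dd)$ is the quotient of $\F\B$ by the ideal they generate. The
\emph{generalized nil-Coxeter algebra} is $NC(\Gamma,\dd):=NH_\infty(\Gamma,\dd)$.
We put $\two:=(2,\dots,2)$.
\end{defn}

These algebras are graded by word length. Let $\gamma(N)$ be the dimension of the
part of degree at most $N$. The growth is \emph{polynomial of degree $r$} if
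$\gamma(N)/N^r$ stays between two positive constants, and \emph{linear} if $r=1$.
It is \emph{exponential} if $\gamma(N)\geqslant c^N$ for some $c>1$ and all large
$N$. The Gelfand--Kirillov dimension is $r$ in the first case and $\infty$ in the
last.

Suppose $\Gamma$ is connected. Khare \cite{Kh1,Kh2} proved that $NC(\Gamma,\dd)$
is finite-dimensional exactly when $W$ is finite and $\dd=\two$, or $\Gamma$ has
type $A_n$ and $\dd=(d,2,\dots,2)$ up to reversal. The algebras of the second kind
are denoted $NC_A(n,d)$. Some infinite-dimensional cases had been found by Marin
\cite{Ma}. Bhattacharya and Khare \cite{BK} showed that the same list is valid for
all $k\geqslant4$, and also for $k=3$ when $\dd\neq\two$. These papers decide
whether the dimension is finite, but do not determine the growth when it is not.

To our knowledge, the growth was known in two situations, both with $\dd=\two$.
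For $k=\infty$ it is the growth of $W$, which is classical. For $k=3$ one has the
nil-Temperley--Lieb algebra, with a basis of fully commutative elements. Its
growth was determined by Nadeau, following Stembridge \cite{St} and
Biagioli--Jouhet--Nadeau \cite{BJN}; see also \cite{Za}. To state the result, let
$Z_3$ and $Z_6$ be the paths with edge labels $(7,3)$ and $(3,3,4,3,3)$. Recall
that the series $E_n,F_n,H_n$ continue for all large $n$ by lengthening one arm,
with $E_9=\widetilde E_8$ and $F_5=\widetilde F_4$. In particular $H_5$ is the path
with labels $(5,3,3,3)$.

\begin{theorem}[{\cite{St}, \cite[Theorems 1.2 and 1.3]{Na}}]\label{TN}
Let $\Gamma$ be connected. Then $NH_3(\Gamma,\two)$ is finite-dimensional in types
$A_n,B_n,D_n,E_n,F_n,H_n,I_2(m)$. It grows linearly for the remaining affine graphs
and for $Z_3,Z_6$. Otherwise it grows exponentially.
\end{theorem}

We settle all the other pairs $(\dd,k)$. Our first result identifies four families
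that are infinite-dimensional but grow as slowly as possible.

\begin{theorem}\label{TA}
Let $\Gamma$, with nodes $s_1,\dots,s_n$, and $\dd$ be one of the following.
\begin{center}
\begin{tabular}{clll}
 & $\Gamma$ & $\dd$ & $y$\\ \hline
{\rm(A)} & $A_n$, $n\geqslant2$ & $(3,2,\dots,2,3)$ & $s_2\cdots s_{n-1}\,s_n^2\,s_{n-1}\cdots s_2$\\
{\rm(B)} & $B_n$, $n\geqslant2$ & $(3,2,\dots,2)$ & $s_2\cdots s_{n-1}\,s_n\,s_{n-1}\cdots s_2$\\
{\rm(D)} & $D_n$, $n\geqslant3$ & $(3,2,\dots,2)$ & $s_2\cdots s_{n-2}\,s_{n-1}s_n\,s_{n-2}\cdots s_2$\\
{\rm(H)} & $I_2(5)$ & $(3,2)$ & $s_2$
\end{tabular}
\end{center}
In $B_n$ the label $4$ is on $\{s_{n-1},s_n\}$. In $D_n$ both $s_{n-1}$ and $s_n$ are
joined to $s_{n-2}$, so that $D_3$ is $A_3$ with middle node $s_1$.

For every $k\geqslant3$, the subalgebra $R$ generated by $s_2,\dots,s_n$ is
finite-dimensional, and $NH_k(\Gamma,\dd)$ is spanned by
\[
R,\qquad R\,s_1^a\,R,\qquad R\,s_1^a\,y\,(s_1^2\,y)^j\,s_1^b\,R
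\qquad (a,b\in\{1,2\},\ j\geqslant0).
\]
Its homogeneous components are nonzero and of bounded dimension, so it has linear
growth.
\end{theorem}

\subsection*{Classification by growth}

The main theorem says that when $\dd\neq\two$ there are no further algebras of
subexponential growth.

\begin{theorem}\label{TB}
Let $\Gamma$ be connected, $\dd\neq\two$, and $3\leqslant k\leqslant\infty$. Exactly
one of the following holds.
\begin{enumerate}
\item $\Gamma=A_n$ and $\dd=(d,2,\dots,2)$ up to reversal. Then $NH_k(\Gamma,\dd)$
is finite-dimensional.
\item $(\Gamma,\dd)$ is isomorphic to a pair in Theorem~\ref{TA}. Then
$NH_k(\Gamma,\dd)$ has linear growth.
\item $NH_k(\Gamma,\dd)$ contains a free algebra generated by two monomials, and has
exponential growth.
\end{enumerate}
\end{theorem}

When $\dd=\two$ the answer depends on $k$. The next result covers every value
between Theorem~\ref{TN} and the classical case $k=\infty$.

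\begin{theorem}\label{TC}
Let $\Gamma$ be connected and $4\leqslant k\leqslant\infty$.
\begin{enumerate}
\item If $W$ is finite, then $NH_k(\Gamma,\two)$ is finite-dimensional.
\item If $W$ is affine, then $NH_k(\Gamma,\two)$ has linear growth when some label
satisfies $k\leqslant m_{st}<\infty$, and polynomial growth of degree $|I|-1$ when
none does.
\item In all other cases $NH_k(\Gamma,\two)$ has exponential growth.
\end{enumerate}
\end{theorem}

For instance, in type $H_5$ the algebra passes directly from finite dimension at
$k=3$ to exponential growth at $k=4$.

\begin{remark}
The proofs use two results from the works above: the finite-dimensionality of
$NC_A(n,d)$, and Theorem~\ref{TN}. The latter enters only in Theorem~\ref{TC}(3).
We do not treat the monomial algebras with $k\leqslant2$ from \cite{BK}, nor those
complex reflection groups in \cite{Kh2,BK} whose braid relations do not come from
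a Coxeter graph.
\end{remark}

\section{Four families of linear growth}

We begin with a basis. A \emph{move} replaces a braid word, occurring as a factor
(a consecutive subword), by its partner. Words related by moves are
\emph{equivalent}. A word, or its class in $\B$, is \emph{live} if no equivalent
word has a forbidden factor, and \emph{dead} otherwise. The dead classes span the
defining ideal, so the live classes form a basis of $NH_k(\Gamma,\dd)$.

Factors of live words are live, and a word that is live for $k$ is live for every
larger $k$. Moves preserve the set of letters used, so an induced subgraph of
$\Gamma$ gives a subalgebra.

We now prove Theorem~\ref{TA}, starting with types (A), (B), (D). In these three
cases put, respectively,
\[
(p,y_p):=(n,\,s_n^2),\qquad (n,\,s_n),\qquad (n-1,\,s_{n-1}s_n),
\]
and define $y_i:=s_iy_{i+1}s_i$ for $i<p$. Thus $y=y_2$. For $i\leqslant p$ let
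$\B_i$ be the submonoid generated by $s_i,\dots,s_n$, and let $\B_{p+1}:=\{1\}$.
Note that $s_i$ commutes with $\B_{i+2}$ for $i<p$. Also $y_i^2$ is dead for
$2\leqslant i\leqslant p$. The $y_i$ are elements of Jucys--Murphy type, and the
following identities are standard.

\begin{lemma}\label{Ljm}
For $1\leqslant i<p$ we have $y_i\B_{i+1}=\B_{i+1}y_i$ and $y_iy_{i+1}=y_{i+1}y_i$.
\end{lemma}

\begin{proof}
Let $t\mapsto t'$ be the identity on generators in types (A), (B), and the
exchange of $s_{n-1},s_n$ in type (D). It fixes $y_{i+1}$. So it suffices to show
that $y_it=t'y_i$ for each generator $t$ of $\B_{i+1}$.

For $i=p-1$ write $s=s_i$. The three cases are
\[
stts\cdot t=ststs=t\cdot stts,\qquad sts\cdot t=t\cdot sts,\qquad
stt's\cdot t=st'sts=t'\cdot stt's.
\]
For $i<p-1$ use descending induction. If $t\in\B_{i+2}$, then $t$ and $t'$ commute
with $s_i$, and the claim follows from that for $y_{i+1}$. If $t=s_{i+1}$, write
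$s=s_i$ and $z=y_{i+2}$. Since $s$ commutes with $z$,
\[
y_it=stz(tst)=stz(sts)=(sts)zts=(tst)zts=ty_i.\qedhere
\]
\end{proof}

The next proof extends the word reduction used for $NC_A(n,d)$ in \cite{Kh1}.

\begin{lemma}\label{Lnf}
For $1\leqslant i<p$, a live element of $\B_i\setminus\B_{i+1}$ can be written as
\begin{equation}\label{Enf}
r\,s_i^{a_0}\,y_{i+1}\,s_i^{a_1}\cdots y_{i+1}\,s_i^{a_q}\,r',
\qquad r,r'\in\B_{i+1},
\end{equation}
with $q\geqslant0$, all $a_j\geqslant1$, and $a_j\geqslant2$ for $0<j<q$.
\end{lemma}

\begin{proof}
We use descending induction, together with the following statement for
$2\leqslant j\leqslant p$.
\begin{quote}
$(*_j)$ Each live element of $\B_j$ lies in $\B_{j+1}\,x\,\B_{j+1}$, where $x=1$,
or $x=y_j$, or $x$ is a generator joined to $s_{j-1}$ by an edge labelled $3$.
\end{quote}
Statement $(*_p)$ is immediate. For $2\leqslant j<p$ we have $d_{s_j}=2$. So in
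\eqref{Enf} with $i=j$ all exponents equal $1$ and $q\leqslant1$, which gives
$(*_j)$. It remains to deduce the lemma for $i$ from $(*_{i+1})$.

Write $s=s_i$ and $z=y_{i+1}$, and represent the element by a word with as few
letters $s$ as possible. Between two successive letters $s$ stands an element
$\kappa x\kappa'$ as in $(*_{i+1})$, with $\kappa,\kappa'\in\B_{i+2}$. If $x$ were
a generator with $m_{sx}=3$, then
$s\kappa x\kappa's=\kappa\,xsx\,\kappa'$ would contradict minimality. Hence
$x\in\{1,z\}$. The factors $\kappa,\kappa'$ commute with $s$, and
$\B_{i+2}z=z\B_{i+2}$, so they can all be moved to the right end. This gives an
expression \eqref{Enf} with all $a_j\geqslant1$. Choose one with $q$ minimal.

By Lemma~\ref{Ljm}, $szsz=zszs$. So if $a_j=1$ with $0<j<q$, then
\[
s^{a_{j-1}}\,zsz\,s^{a_{j+1}}=zsz\,s^{a_{j-1}+a_{j+1}}.
\]
For $j>1$ this creates the dead factor $z^2$. For $j=1$ the leading $z$ is absorbed
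into $r$, and $q$ drops. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
In types (A), (B), (D), the statements $(*_j)$ show that $\B_2$ has finitely many
live elements. Lemma~\ref{Lnf} with $i=1$ gives the spanning set, because
$d_{s_1}=3$.

In type (H), $R$ is spanned by $1$ and $s_2$, and a live word consists of powers of
$s_1$ separated by single letters $s_2$. Choose an equivalent word with as few
letters $s_1$ as possible. It has no factor $s_1s_2s_1s_2s_1$, so each interior
power is $s_1^2$, as required.

In the spanning set, the total degree determines $j$ once $a,b$ and the two outer
factors are chosen. So the homogeneous components have bounded dimension. Finally,
$s_1ys_1$ is one of the loops constructed in Section~\ref{Sall}. Its powers are
live by Lemma~\ref{Lloop}, so there are live words of every length.
\end{proof}

\section{Further properties}

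We record some consequences of the classification before proving it.

\begin{cor}
Let $\Gamma$ be connected and $k\geqslant3$. Then $NH_k(\Gamma,\dd)$ has polynomial
or exponential growth, and its Gelfand--Kirillov dimension is $0$, $1$, $|I|-1$ or
$\infty$. If the growth is polynomial, then every proper subset of $I$ generates a
finite-dimensional subalgebra.
\end{cor}

\begin{proof}
Inspect the lists in Theorems~\ref{TN}, \ref{TB} and \ref{TC}.
\end{proof}

For disconnected $\Gamma$ the algebra is the tensor product of those of the
components, so its growth is determined as well. The dividing line in
Theorem~\ref{TB} also has a ring-theoretic meaning.

\begin{cor}
Let $\Gamma$ be connected and $\dd\neq\two$. Then $NH_k(\Gamma,\dd)$ satisfies a
polynomial identity if and only if we are in case (1) or (2) of Theorem~\ref{TB}.
\end{cor}

\begin{proof}
A finitely generated algebra of Gelfand--Kirillov dimension at most one satisfies a
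polynomial identity \cite{SSW}. A free algebra on two generators does not.
\end{proof}

\begin{remark}
One motivation in \cite{Ma,Kh1} is the absence of finite-dimensional nil-Coxeter
algebras for complex reflection groups. Take an irreducible non-real Shephard group
of rank at least two, and let $\dd$ list the orders of its standard generators.
These orders agree along edges with odd label. So Theorem~\ref{TB} shows that the
growth is linear for $G_4$ and $G(3,1,2)$, which are (A) and (B) with $n=2$, and is
exponential for all the others.
\end{remark}

\section{All algebras of polynomial growth with $\dd\neq\two$}\label{Sall}

We now prove Theorem~\ref{TB}. Fix a node $\alpha$ with $d_\alpha\geqslant3$.

Call a factor \emph{bad} if it is a power $s^{d_s}$ or a braid word of length at
least $3$. A word is \emph{rigid} if no word obtained from it by commutations has a
bad factor. A rigid word is live for every $k\geqslant3$, and its equivalence class
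is its commutation class. Commutations never change the order of two occurrences of
equal or adjacent nodes. In particular, none applies to a \emph{walk}, that is, a
word whose consecutive letters are equal or adjacent.

A \emph{loop} is a rigid word such that every equivalent word begins with $\alpha t$
and ends with $t'\alpha$, for some $t,t'\neq\alpha$. The \emph{content} of a word is
the vector of multiplicities of its letters.

\begin{lemma}\label{Lloop}
Products of loops are rigid. Case (3) of Theorem~\ref{TB} holds if there are two
loops with non-proportional contents, or if there is one loop and
$d_\alpha\geqslant4$.
\end{lemma}

\begin{proof}
In a product of loops, the two letters at each junction are $\alpha\alpha$, and this
remains so after any commutation. Hence commutations act within the individual
loops. A braid word cannot cross a junction, and a power of $\alpha$ that crosses
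one has length $2$. So the product is rigid.

Let $X,Y$ be loops with non-proportional contents. Then $X^{|Y|}$ and $Y^{|X|}$ have
equal lengths and different contents. In a product of copies of these two words,
commutations preserve the content of each copy. So distinct products are live and
inequivalent, and the two words generate a free algebra. This forces exponential
growth.

If $d_\alpha\geqslant4$, the same argument applies to $X$ and $Y=X\alpha$, since the
powers of $\alpha$ at the junctions have length at most $3$.
\end{proof}

\paragraph{Graphs with a cycle.}
Let $c_0,\dots,c_l$ be a cycle, where $l\geqslant2$, and let
$\alpha=\beta_0,\dots,\beta_r=c_0$ be a shortest path from $\alpha$ to this cycle.
The walks
\[
\beta_0\cdots\beta_{r-1}\,(c_0c_1\cdots c_l)^j\,c_0\,\beta_{r-1}\cdots\beta_0
\qquad(j=1,2)
\]
have no factor $ss$ or $sts$, so they are loops. They contain $c_0$ and $c_1$ in the
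ratio $(j+1):j$. Lemma~\ref{Lloop} gives case (3).

\paragraph{Trees.}
Now let $\Gamma$ be a tree, rooted at $\alpha$. For a node $b$, let $P_b$ be the word
tracing the path from $\alpha$ to $b$, both included, and let $\bar P_b$ be its
reverse. A \emph{turn} is one of the following configurations, to which we attach a
word $X$:
\begin{enumerate}
\item[(i)] a child $c$ of $b$ with $d_c\geqslant3$, and $X=P_b\,cc\,\bar P_b$;
\item[(ii)] a child $c$ of $b$ with $m_{bc}\geqslant4$, and $X=P_b\,c\,\bar P_b$;
\item[(iii)] a pair of distinct children $c,c'$ of $b$, and $X=P_b\,cc'\,\bar P_b$.
\end{enumerate}
These words underlie the infinite-dimensional modules in \cite{Kh1}. Each is a loop.
Indeed, the first two are walks with no bad factor. In the third, the only available
commutation exchanges $c$ and $c'$, and neither word has a bad factor.

Each $X$ contains $\alpha$ exactly twice, and different turns give different
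contents. So if there are two turns, we are in case (3). If there is no turn, then
$\Gamma=A_n$ and $\dd=(d_\alpha,2,\dots,2)$. The algebra is then a quotient of
$NC_A(n,d_\alpha)$, which is finite-dimensional by \cite{Kh1,Kh2}. This is case (1).

From now on there is exactly one turn, with loop $X$. By Lemma~\ref{Lloop} we may
assume that $d_\alpha=3$.

Suppose first that $c$ has a child $u$; in (iii) the node $c'$ is treated in the same
way. We claim that $XuX$ is a loop. Let $Z$ be obtained from it by commutations.
Deleting $u$ from $Z$ gives a word equivalent to the rigid word $XX$. Moreover, in
$Z$ the letter $u$ follows every $c$ of the first copy of $X$, and precedes every $c$
of the second. So $Z$ begins and ends as required, and any bad factor of $Z$ contains
$u$. Now $u$ occurs once, and $c$ is its only neighbour in $X$. Hence that factor is
$cuc$, with one $c$ from each copy. This is impossible, as a letter $b$ always
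separates these two occurrences of $c$. The claim follows. Since $u$ does not occur
in $X$, we are in case (3).

So we may assume that $c$ is a leaf, and in (iii) that $c'$ is one too. As there is
no second turn, $\Gamma$ consists of the letters of $X$. Moreover, apart from
$d_\alpha$ and the value singled out in (i) or (ii), all edge labels equal $3$ and all
entries of $\dd$ equal $2$.

In (iii) we obtain family (D). In (i) we obtain family (A) if $d_c=3$. If
$d_c\geqslant4$, we root the tree at $c$ instead, and Lemma~\ref{Lloop} gives case
(3). In (ii), put $m=m_{bc}$. We obtain family (B) if $m=4$, and family (H) if $m=5$
and $b=\alpha$. Two possibilities remain.
\begin{itemize}
\item If $6\leqslant m\leqslant\infty$, the walk $Y=P_b\,cbc\,\bar P_b$ is a loop. Its
longest alternating factor $bcbcb$ has length less than $m$.
\item If $m=5$ and $b$ has a parent $a$, let $Y=P_a\,bcbc\,a\,bcb\,\bar P_a$. Its
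commutation class has just one other member, $P_a\,bcb\,a\,cbcb\,\bar P_a$. Neither
word has a bad factor, so $Y$ is a loop.
\end{itemize}
The ratio of the multiplicities of $b$ and $c$ is $2:1$ in $X$, and is $3:2$ or $4:3$
in $Y$. So both possibilities lead to case (3). Together with Theorem~\ref{TA}, this
proves Theorem~\ref{TB}.\qed

\section{All algebras of polynomial growth with $\dd=\two$}

It remains to prove Theorem~\ref{TC}, so let $\dd=\two$ and $k\geqslant4$. By the
word property of Coxeter groups \cite[Theorem 3.3.1]{BB}, live words are reduced.
The live classes are thus the elements of $W$ having no reduced word with a forbidden
factor. Part (1) follows. For the rest we reduce to minimal infinite subgraphs, in the
spirit of \cite{St,Na}.

\subsection*{Affine graphs}

If no braid word is forbidden, then all elements of $W$ are live. The growth has degree
$|I|-1$, since $W$ has a free abelian subgroup of that rank and of finite index.

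Otherwise $W=W_0\ltimes Q^\vee$ is the affine Weyl group of a root system $\Phi$ of
type $B$, $C$, $F_4$ or $G_2$; see \cite[Chapter 4]{Hum}. Let $\alpha_i$, $i\in I_0$,
be the simple roots. There are $s,t\in I_0$ with $m_{st}\geqslant k$. Let
$\Psi\subset\Phi$ be the rank two subsystem of $\{s,t\}$, and $w_{st}$ the longest
element of $W_{\{s,t\}}$.

Let $A$ be the fundamental alcove. For an alcove $C$ and $\beta\in\Phi^+$, put
$f_\beta(C):=\lfloor\langle\beta,x\rangle\rfloor$, where $x\in C$. Counting separating
walls gives
\begin{equation}\label{Elen}
\ell(v^{-1}w)=\sum_{\beta\in\Phi^+}|f_\beta(wA)-f_\beta(vA)|.
\end{equation}

\paragraph{The lower bound.}
Let $\theta$ be the highest root, so that
$|\langle\beta,\theta^\vee\rangle|\leqslant2$ for all $\beta\in\Phi$. We claim that
translation by $j\theta^\vee$ is live for each $j\geqslant1$. If not, a minimal gallery
from $A$ to $A+j\theta^\vee$ crosses all the walls through a codimension two face of type
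$B_2$ or $G_2$. The roots normal to these walls form a system of that type. None of them
is orthogonal to $\theta^\vee$, since each wall separates $A$ from $A+j\theta^\vee$.
Those on which $\theta^\vee$ is positive form a positive system. Its highest root has
height at least $3$, and so pairs with $\theta^\vee$ to at least $3$, a contradiction.
Thus there are live words of every length.

\paragraph{The upper bound.}
Fix distinct $i,j\in I_0$. Put $K=I_0\setminus\{i,j\}$, and let $\lambda\in Q^\vee$ be a
positive multiple of the sum $\omega_i^\vee+\omega_j^\vee$ of fundamental coweights. The
roots orthogonal to $\lambda$ form the subsystem $\Phi_K$.

\begin{lemma}
There is $g\in W_0$ with $g\Psi\cap\Phi_K=\emptyset$.
\end{lemma}

\begin{proof}
In type $G_2$, $K$ is empty. In types $B$ and $C$, the vector $\lambda$ has two standard
coordinates with distinct nonzero absolute values. The roots in that coordinate plane
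form a suitable $g\Psi$. In type $F_4$, the group $W_0$ is transitive on the $24$ roots
of each length, and $\Psi$ contains four roots of each length. So a given pair
$\pm\beta$ lies in $g\Psi$ for exactly one sixth of all $g$. As $\Phi_K$ has rank two, it
contains at most four such pairs.
\end{proof}

Multiplying $g$ on the left by an element of $W_K$, we arrange that $f_\beta(gA)=0$ for
$\beta\in\Phi_K^+$. Multiplying it on the right by an element of $W_{\{s,t\}}$ changes
$f_\beta(gA)$ only for $\beta\in g\Psi$. So we may also arrange that $f_\beta(gA)=-1$ for
$\beta\in g\Psi\cap\Phi^+$. The alcoves $C=\lambda+gA$ and $C'=\lambda+gw_{st}A$ then
satisfy
\[
0\leqslant f_\beta(C)\leqslant f_\beta(C')\leqslant\langle\beta,\lambda\rangle
\qquad\text{for all }\beta\in\Phi^+.
\]
Suppose $wA$ contains a point $x$ with $x-\lambda$ dominant. Then every $f_\beta$ is
nondecreasing along $A,C,C',wA$. By \eqref{Elen}, $w=w_1w_{st}w_2$ with lengths adding,
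so $w$ is dead.

Apply this to all pairs $i,j$. We obtain a constant $c$ with the following property: if
$w$ is live and $wA$ is dominant, then each $x\in wA$ has
$\langle\alpha_i,x\rangle\geqslant c$ for at most one $i$. Such alcoves lie within
bounded distance of finitely many rays. By comparing volumes, only $O(N)$ of them have
$\ell(w)\leqslant N$. Finally, every live element is $uw$ with $u\in W_0$, $wA$ dominant
and lengths adding, and then $w$ is live. Hence $\gamma(N)=O(N)$, which proves
Theorem~\ref{TC}(2).

\subsection*{Adjoining a node}

\begin{proposition}\label{Pins}
Let $\Gamma$ be connected and $J\subsetneq I$. Suppose that $W_K$ is finite for all
$K\subsetneq J$, and that there are arbitrarily long live words in the letters $J$. Then
$NH_k(\Gamma,\two)$ has exponential growth.
\end{proposition}

\begin{proof}
Choose $u\notin J$ adjacent to a node of $J$. Let $K\subsetneq J$ consist of the nodes
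commuting with $u$. Let $L$ be the largest length in $W_K$, and put $e=2L+2$. Take a live
word $x=x_0x_1\cdots x_r$ in the letters $J$, with each $x_i$ of length $e$. For
$E\subset\{1,\dots,r\}$, form $x_E$ by inserting $u$ before each $x_i$ with $i\in E$.

Call a move \emph{tame} if it does not involve $u$, or commutes $u$ with a letter of $K$.
Let $z$ arise from $x_E$ by tame moves. Deleting the letters $u$ gives a word $z^\circ$
equivalent to $x$, which is therefore live and reduced.

Consider the occurrence of $u$ that was inserted before $x_i$. Let $g\in W_J$ be the
product of the letters from $J$ preceding it in $z$. There are $\ell(g)$ such letters.
Tame moves preserve the coset $gW_K$, so $|\ell(g)-ie|\leqslant L$. It follows that $z$
determines $E$, and that any two occurrences of $u$ are separated by at least two letters.

Thus $z$ has no factor $uu$ or $utu$. It has no factor $tut$, since $z^\circ$ is reduced.
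Hence only tame moves apply to $z$. A forbidden factor of $z$ would avoid $u$ and survive
in $z^\circ$, so there is none. The $2^r$ words $x_E$ are therefore live and pairwise
inequivalent, and their lengths are $O(r)$.
\end{proof}

\subsection*{The graphs $H_5$ and $Z_3$}

Let $\Gamma$ be a path $s_1,\dots,s_n$ with $m_{s_1s_2}=2p+1\geqslant5$ and all other edge
labels $3$. We let words act on a pile of $n$ distinct cards. The letter $s_1$
\emph{reads} the top card. For $l\geqslant2$, the letter $s_l$ \emph{swaps} the cards in
positions $l-1$ and $l$.

Given an initial pile and a word, the \emph{history} of a pair $\{a,b\}$ of cards is the
resulting sequence of events `read $a$', `read $b$' and `swap $a,b$'. Commutations and
moves of length $3$ preserve all histories, as well as the sequence of cards read. Indeed,
both sides of a move of length $3$ swap the same three pairs and read nothing. Commuting
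swaps concern disjoint pairs. Finally, the swaps that commute with $s_1$ do not involve the
top card.

We produce words by the move-to-front rule for self-organizing lists (see \cite{ST}): to
read the card in position $l$, apply $s_ls_{l-1}\cdots s_1$. Let $\rho=\pi\rho'$ be a finite
sequence of cards, where the prefix $\pi$ contains every card. Start from the pile ordered
by last appearance in $\pi$, most recent on top. Let $w(\rho')$ be the word that reads
$\rho'$ by this rule. Its length is at most $n|\rho'|$, and its histories have the following
property.
\begin{quote}
$(\dagger)$ A swap that lifts $a$ above $b$ is followed immediately, in the history of
$\{a,b\}$, by reading $a$. Of the two cards, the one occurring last in $\rho$ before that
reading is $b$.
\end{quote}
Call an alternating factor $aba\cdots$ of $\rho$ \emph{enclosed} if, in the subsequence of
$\rho$ formed by the cards $a$ and $b$, it extends by one term on each side to an alternating
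factor.

\begin{lemma}\label{Lmtf}
Suppose that consecutive terms of $\rho$ are distinct, that $\rho$ has no alternating factor
of length $p+1$, and that no alternating factor of length $p$ inside $\rho'$ is enclosed. Then
$w(\rho')$ is live for $k=4$. For fixed $\pi$, distinct such sequences give inequivalent words.
\end{lemma}

\begin{proof}
Let $z$ be obtained from $w(\rho')$ by commutations and moves of length $3$. It has the same
histories, and it reads $\rho'$. A factor $s_1s_1$ of $z$ would read one card twice in a row.
A factor $s_ls_l$ with $l\geqslant2$ would give two consecutive swaps in a history, contrary to
$(\dagger)$. The braid word $s_1s_2\cdots s_1$ would read an alternating factor of length $p+1$.
The braid word $s_2s_1\cdots s_2$ would read an alternating factor of length $p$, with a swap of
its two cards just before and just after it. By $(\dagger)$ this factor would be enclosed.

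So $z$ has no forbidden factor and admits no other moves. Thus $w(\rho')$ is live, and its class
determines $\rho'$.
\end{proof}

\begin{proposition}\label{Phyp}
For $\Gamma=H_5$ or $Z_3$ and $k\geqslant4$, the algebra $NH_k(\Gamma,\two)$ has exponential growth.
\end{proposition}

\begin{proof}
It suffices to take $k=4$, and to find exponentially many sequences as in Lemma~\ref{Lmtf} with a
fixed prefix $\pi$.

For $H_5$ we have $p=2$ and cards $0,\dots,4$. Take
\[
\rho=0\,P_1\,0\,Q_1\,0\,P_2\,0\,Q_2\cdots0\,P_r\,0\,Q_r,
\qquad P_i\in\{12,21\},\quad Q_i\in\{34,43\},
\]
with $\pi=0P_10Q_1$ fixed. We require that no three consecutive $P_i$ are equal, and likewise for
the $Q_i$. There are exponentially many choices, and any three consecutive terms of $\rho$ are
distinct. A factor $0c$ of $\rho'$ is not enclosed, since the previous term from $\{0,c\}$ is $0$.
A factor $c0$ is not enclosed, since the next term from $\{0,c\}$, if any, is $0$. A factor $P_i$
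is enclosed only if $P_{i-1}=P_i=P_{i+1}$, and similarly for $Q_i$.

For $Z_3$ we have $p=3$ and cards $1,2,3$. Let $\rho$ be any concatenation of the blocks $123$ and
$1213$, with a fixed first block $\pi$. The only alternating factors of length $3$ are $121$ and
$131$, and there are none of length $4$. After $121$, the next term from $\{1,2\}$, if any, is $1$.
Before $131$, the previous term from $\{1,3\}$ is $1$. So neither is enclosed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}(3)]
Let $W$ be neither finite nor affine. Choose $J\subset I$ minimal with $W_J$ infinite, and let
$\Gamma_J$ be the induced subgraph, which is connected.

If $\Gamma_J$ is affine, then $J\neq I$. By part (2) there are arbitrarily long live words in the
letters $J$, and Proposition~\ref{Pins} applies. If $\Gamma_J$ is $H_5$ or $Z_3$, use
Proposition~\ref{Phyp}.

Suppose $\Gamma_J$ is none of these. It is not $E_n$ $(n\geqslant10)$, $F_n$ $(n\geqslant6)$, $H_n$
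$(n\geqslant6)$ or $Z_6$, since each of these properly contains $\widetilde E_8$, $\widetilde F_4$ or
$H_5$. So by Theorem~\ref{TN}, $NH_3(\Gamma_J,\two)$ has exponential growth. Its live classes remain
live in $NH_k(\Gamma,\two)$, which completes the proof.
\end{proof}

\end{document}
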